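# A short proof of convergence of the Procrustes iteration for Wasserstein barycentres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zemel and Panaretos, and independently Álvarez-Esteban, del Barrio, Cuesta-Albertos and Matrán, proved that the Procrustes iteration for Wasserstein barycentres is relatively compact and that its limit points are Karcher means. Both proofs use second derivatives of convex potentials, the Jacobian equation, and a stability theorem for optimal maps. We give a short proof that uses none of these and does not need their assumption of a bounded density. We also give short proofs of the convergence of the multicouplings and of the uniform convergence of the registration maps.

## 1. Introduction

Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment, with the quadratic Wasserstein distance $W$. A measure is *regular* if it is absolutely continuous with respect to Lebesgue measure, written $\operatorname{vol}$. Fix $\mu_1,\dots,\mu_N\in\mathcal P_2$ and weights $w_i>0$ with sum $1$. A *Fréchet mean*, or barycentre, is a minimiser of the continuous functional
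$$F(\gamma)=\sum_i w_i\,W^2(\gamma,\mu_i).$$
For regular $\gamma\in\mathcal P_2$, let $t^i_\gamma$ be the optimal map from $\gamma$ to $\mu_i$, and put
$$T_\gamma=\sum_i w_i\,t^i_\gamma,\qquad G(\gamma)=T_\gamma\#\gamma .$$
A *Karcher mean* is a regular $\gamma\in\mathcal P_2$ such that $T_\gamma=\mathrm{id}$ holds $\gamma$-a.e. This is the stationarity equation for $F$; see the Appendix. The Procrustes, or gradient descent, iteration is $\gamma_{j+1}=G(\gamma_j)$.

**Theorem 1.** *Suppose that $\mu_1$ and the starting point $\gamma_0\in\mathcal P_2$ are regular. Then all the iterates $\gamma_j$ are regular, they stay in a compact subset of $\mathcal P_2$, and every limit point of $(\gamma_j)$ is a Karcher mean.*

This contains the main convergence theorem of Zemel and Panaretos [ZP, Theorem 3]. There $w_i=1/N$, all the $\mu_i$ are regular, and one of them has a bounded density.

### Previous proofs

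The simplest earlier proof that I know is that of Álvarez-Esteban, del Barrio, Cuesta-Albertos and Matrán [ABCM, Theorems 3.1 and 3.6, Remark 3.2]. It allows general weights and makes the same assumptions on the measures as [ZP]. A textbook account of the theorem is in [PZ, Chapter 5]. The statement on limit points is quoted without the boundedness assumption in [BFRT, §2], with reference to [ABCM] and [ZP], but both of those proofs use the assumption.

The proof in [ABCM] rests on continuity of the update $G$, and recent analyses of related iterations follow the same scheme [BTZ, DM]. Tanguy, Delon and Gozlan [TDG] extend it to general costs on compact spaces, using a hemicontinuous set-valued update. Their fixed points need not be regular.

### What is new

The contribution is the proof; the removal of the boundedness assumption is a by-product. There are two simplifications.

1. **Regularity comes from translation invariance of volume.** Adding the gradient of a piecewise affine convex function to an optimal map cuts the image into pieces and translates them to disjoint positions. This cannot concentrate mass. One lemma based on this observation gives regularity of both the iterates and their limits.
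2. **No continuity of $G$, or of the gradient of $F$, is needed.** We pass to the limit in one scalar inequality on the compact set of couplings of $\mu_1,\dots,\mu_N$. Its equality case gives the Karcher equation.

| Step | [ZP] | [ABCM] | Here |
|---|---|---|---|
| Iterates are regular | a.e. differentiability of optimal maps; change of variables | Alexandrov's theorem; change of variables | Lemma 2 |
| Limits are regular | Jacobian equation; determinant inequality | Monge–Ampère equation; determinant inequality | Lemma 2 |
| Limits are stationary | stability of optimal maps; truncation; Egorov's theorem | Skorokhod representation; stability theorem of [CMT] | equality in (2) below |

Some ingredients have precedents. The descent inequality (4) and the tightness of the multicouplings appear in [ABCM]. Proving absolute continuity by reduction to finitely many disjoint pieces is an idea of Figalli and Juillet [FJ] and Santambrogio [Sa] for geodesics, adapted by Kim and Pass [KP] to exact barycentres. These authors discretise the measures. We approximate the *potential* instead, which applies to an arbitrary step of the iteration and needs no stability of optimal plans. The rigid breaking of a set by a piecewise affine convex potential is studied by Liu and Pego [LP].

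Section 2 is the entire proof of Theorem 1. Section 3 recovers the companion results [ZP, Corollaries 2 and 3, Theorem 4]. The statistical estimation results of [ZP, §4] are not treated here.

### Background used

Besides basic measure theory, including the Prokhorov and portmanteau theorems, we use the following textbook facts.

**(F1) Brenier's theorem** [V, Theorem 2.12]. If $\gamma,\mu\in\mathcal P_2$ and $\gamma$ is regular, their optimal coupling is unique. It is $(\mathrm{id},\nabla\varphi)\#\gamma$ for a lower semicontinuous convex function $\varphi$ that is finite $\gamma$-a.e.

**(F2) The Wasserstein topology** [V, Theorem 7.12]. Convergence in $W$ is equivalent to weak convergence together with convergence of second moments.

**(F3) First-order convex analysis** [R, §§10, 23–25]. The boundary of a convex set has volume zero. On the interior of its domain, a proper convex function $f$ is continuous, has subgradients, and is differentiable a.e. Its subdifferential is monotone: $\langle p-p',x-x'\rangle\ge0$ for $p\in\partial f(x)$ and $p'\in\partial f(x')$. If $f$ is differentiable at $x_0$, then all subgradients at $x$ tend to $\nabla f(x_0)$ as $x\to x_0$.

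## 2. Proof of Theorem 1

For $M>0$ and $\varepsilon\ge0$, let $\mathcal D(M,\varepsilon)$ be the set of probability measures $\nu$ on $\mathbb R^d$ such that
$$\nu(B)\le M\operatorname{vol}(B)+\varepsilon\qquad\text{for all Borel sets }B.$$
This set is weakly closed. The inequality passes to the limit for open $B$ by the portmanteau theorem, and then extends to Borel $B$ by outer regularity of volume.

**Lemma 2 (cut and translate).** *Let $\varphi,\psi$ be finite convex functions on an open convex set $O\subseteq\mathbb R^d$, and let $X$ be a random point of $O$ with regular law. If the law of $\nabla\varphi(X)$ belongs to $\mathcal D(M,\varepsilon)$, then so does the law of $\nabla\varphi(X)+\nabla\psi(X)$.*

*Proof.* First let $\psi=\max(\ell_1,\dots,\ell_n)$, where the $\ell_k$ are distinct affine functions with slopes $v_k$. The open cells
$$E_k=\{x\in O:\ \ell_k(x)>\ell_l(x)\text{ for all }l\ne k\}$$
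cover $O$ up to finitely many hyperplanes, and $\nabla\psi=v_k$ on $E_k$. Put $Q_k=\partial\varphi(E_k)$. This set is $\sigma$-compact, hence Borel, because it is the projection of a relatively closed subset of $E_k\times\mathbb R^d$.

The translates $Q_k+v_k$ are pairwise disjoint. Indeed, let $k\neq l$, $x\in E_k$, $x'\in E_l$, $p\in\partial\varphi(x)$ and $p'\in\partial\varphi(x')$. By monotonicity,
$$\langle (p+v_k)-(p'+v_l),\,x-x'\rangle\ \ge\ \langle v_k-v_l,\,x-x'\rangle=(\ell_k-\ell_l)(x)+(\ell_l-\ell_k)(x')>0 .$$
Hence, for a Borel set $B$, the set $B'=\bigcup_k \big(Q_k\cap(B-v_k)\big)$ satisfies
$$\operatorname{vol}(B')\le\sum_k\operatorname{vol}\big((Q_k+v_k)\cap B\big)\le\operatorname{vol}(B).$$
Since $X$ almost surely lies in some cell,
$$\mathbb P\big(\nabla\varphi(X)+\nabla\psi(X)\in B\big)\le\mathbb P\big(\nabla\varphi(X)\in B'\big)\le M\operatorname{vol}(B)+\varepsilon .$$

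For general $\psi$, choose a supporting affine function at each point of a dense sequence in $O$, and let $\psi_n$ be the maximum of the first $n$. Then $\psi_n\uparrow\psi$, because the limit is finite and convex, hence continuous, and agrees with $\psi$ on a dense set. At almost every $x\in O$, all these functions are differentiable. At such a point, for any vector $e$ and small $s>0$, convexity gives
$$\limsup_n\,\langle\nabla\psi_n(x),e\rangle\le\lim_n\frac{\psi_n(x+se)-\psi_n(x)}{s}=\frac{\psi(x+se)-\psi(x)}{s}.$$
Letting $s\downarrow0$ and using both $e$ and $-e$, we get $\nabla\psi_n(x)\to\nabla\psi(x)$. Thus $\nabla\varphi(X)+\nabla\psi_n(X)\to\nabla\varphi(X)+\nabla\psi(X)$ almost surely. The lemma follows because $\mathcal D(M,\varepsilon)$ is weakly closed. ∎

**Proof of Theorem 1.**

*Step 1: regularity.* Let $h$ be the density of $w_1Y$, where $Y\sim\mu_1$. For each $\varepsilon>0$ choose $M_\varepsilon>0$ with $\int(h-M_\varepsilon)_+\,dx\le\varepsilon$. The set
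$$\mathcal R=\bigcap_{\varepsilon>0}\mathcal D(M_\varepsilon,\varepsilon)$$
is weakly closed, consists of regular measures, and contains the law of $w_1Y$.

Let $\gamma\in\mathcal P_2$ be regular, and write $t^i_\gamma=\nabla\varphi_i$. By (F1) and (F3), the open convex set $O=\bigcap_i\operatorname{int}\operatorname{dom}\varphi_i$ has full $\gamma$-measure. Lemma 2, with $X\sim\gamma$, $\varphi=w_1\varphi_1$ and $\psi=\sum_{i\ge2}w_i\varphi_i$, gives $G(\gamma)\in\mathcal R$.

*Step 2: compactness.* Let $\Pi$ be the set of probability measures on $(\mathbb R^d)^N$ with marginals $\mu_1,\dots,\mu_N$. It is tight and weakly closed, and all its members have the same second moment. By (F2) it is compact for $W$. Put
$$m(y)=\sum_i w_iy_i,\qquad C(\pi)=\int\sum_i w_i\,|y_i-m(y)|^2\,d\pi(y).$$
Both $\pi\mapsto m\#\pi$ and $C$ are continuous for $W$, since $m$ is linear and $C(\pi)$ is the second moment of a linear image of $\pi$.

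For regular $\gamma\in\mathcal P_2$, let $\pi_\gamma=(t^1_\gamma,\dots,t^N_\gamma)\#\gamma\in\Pi$. Then $G(\gamma)=m\#\pi_\gamma$ lies in
$$\mathcal K=\mathcal R\cap\{m\#\pi:\pi\in\Pi\},$$
a compact subset of $\mathcal P_2$ consisting of regular measures. So the iteration is well defined and stays in $\mathcal K\cup\{\gamma_0\}$, and its limit points are regular.

*Step 3: stationarity.* We use the identity
$$\sum_i w_i|y_i-x|^2=\sum_i w_i|y_i-m(y)|^2+|m(y)-x|^2. \tag{1}$$
Under any $\pi\in\Pi$, the pair $(m(y),y_i)$ is a coupling of $m\#\pi$ and $\mu_i$. Therefore
$$F(m\#\pi)\le C(\pi),\quad\text{with equality only if all these $N$ couplings are optimal.} \tag{2}$$
Integrating (1) against a regular $\gamma$, with $y_i=t_\gamma^i(x)$, gives
$$F(\gamma)=C(\pi_\gamma)+\|T_\gamma-\mathrm{id}\|^2_{L^2(\gamma)}. \tag{3}$$
Writing $\pi_j=\pi_{\gamma_j}$, we obtain
$$0\le F(\gamma_{j+1})\le C(\pi_j)\le F(\gamma_j). \tag{4}$$
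So $F(\gamma_j)$ and $C(\pi_j)$ converge to the same number.

Let $\gamma=\lim_k\gamma_{j_k+1}$ be a limit point. Passing to a further subsequence, assume $\pi_{j_k}\to\pi\in\Pi$. By continuity, $m\#\pi=\gamma$ and $F(\gamma)=C(\pi)$. By (2), each pair $(m(y),y_i)$ is an optimal coupling under $\pi$. Since $\gamma$ is regular, (F1) gives
$$y_i=t^i_\gamma(m(y))\qquad\pi\text{-a.e.},\quad i=1,\dots,N. \tag{5}$$
Taking the weighted average gives $m(y)=T_\gamma(m(y))$ for $\pi$-a.e. $y$. That is, $T_\gamma=\mathrm{id}$ holds $\gamma$-a.e. ∎

**Remarks.** If $\mu_1$ has a bounded density $g$, Lemma 2 with $\varepsilon=0$ gives the known bound $w_1^{-d}\|g\|_\infty$ for the densities of $\gamma_1,\gamma_2,\dots$ and of their limit points.

Equality in (2) does not by itself imply regularity, so Step 1 is needed. For two standard Gaussians with equal weights, the law $\pi$ of $(Y,-Y)$ gives equality in (2), yet $m\#\pi=\delta_0$.

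## 3. Fréchet means, multicouplings and registration maps

As in [ZP], we identify an optimal map with the subdifferential of a convex potential. We say that $\partial f_j\to\nabla f$ *uniformly on $K$* if $f$ is differentiable at every point of $K$, $\partial f_j$ is nonempty throughout $K$ for large $j$, and
$$\sup_{x\in K}\ \sup_{y\in\partial f_j(x)}|y-\nabla f(x)|\to0.$$

**Theorem 3.** *Assume the hypotheses of Theorem 1.*

*(a) $F$ has a unique minimiser $\bar\mu$. It is a Karcher mean, and $\pi_{\bar\mu}$ minimises $C$ on $\Pi$. If there is no other Karcher mean, then $W(\gamma_j,\bar\mu)\to0$.*

*(b) Whenever $W(\gamma_j,\gamma)\to0$, the multicouplings $\pi_j$ converge to $\pi_\gamma$ in $W$.*

*(c) In the situation of (b), there is a set $A$ with $\gamma(A)=1$ such that $t^i_{\gamma_j}\to t^i_\gamma$ uniformly on compact subsets of $A$, for every $i$. For each regular $\mu_i$, there is a set $B_i$ with $\mu_i(B_i)=1$ such that the optimal maps from $\mu_i$ to $\gamma_j$ converge to the optimal map from $\mu_i$ to $\gamma$, uniformly on compact subsets of $B_i$. If all the $\mu_i$ are regular and have the same support, one can take $B_1=\dots=B_N$.*

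Since $C(\pi)=\int\sum_{i<k}w_iw_k|y_i-y_k|^2\,d\pi$, minimising $C$ with equal weights is the multicoupling problem of [ZP]. The existence, uniqueness and regularity of barycentres, and their link with that problem, go back to Agueh and Carlier [AC].

Part (c) rests on the next lemma, a form of [ZP, Proposition 6]. The proof there uses five auxiliary lemmas and a separate boundedness proposition. Segers [Se] treats interior points of the support through set convergence. Here a single inequality handles nonemptiness, boundedness and identification of the limit.

**Lemma 4.** *Let $f_j,f$ be proper lower semicontinuous convex functions on $\mathbb R^d$. Let $\rho_j,\rho$ be probability measures concentrated on the graphs of $\partial f_j,\partial f$ respectively, with $\rho_j\to\rho$ weakly. Let $S$ be the support of the first marginal of $\rho$, and let $A$ be the set of Lebesgue density points of $S$ at which $f$ is differentiable. Then $\operatorname{vol}(S\setminus A)=0$, and $\partial f_j\to\nabla f$ uniformly on every compact $K\subseteq A$.*

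*Proof.* Since $S\subseteq\overline{\operatorname{dom}f}$, the first claim follows from (F3) and the Lebesgue density theorem.

Suppose the second claim fails. The map $\nabla f$ is continuous on $K$ by (F3). So, along a subsequence, there are points $x_j\to x_0\in K$ and a number $\varepsilon>0$ such that, with $y_0=\nabla f(x_0)$, the set $\partial f_j(x_j)$ is either empty or contains a point $y_j$ with $|y_j-y_0|\ge\varepsilon$. In both cases there is a unit vector $e_j$ such that
$$\langle e_j,x-x_j\rangle\le\varepsilon^{-1}\,|y-y_0|\,|x-x_j|\qquad\text{whenever }y\in\partial f_j(x). \tag{6}$$
In the first case, $x_j$ is not interior to the convex set $\operatorname{dom}f_j$, and a separating hyperplane makes the left side nonpositive. In the second case, take $e_j=(y_j-y_0)/|y_j-y_0|$ and use monotonicity in the form $\langle y_j-y_0,x-x_j\rangle\le\langle y-y_0,x-x_j\rangle$.

Pass to a subsequence with $e_j\to e$. By the portmanteau theorem, every neighbourhood of a point of $\operatorname{supp}\rho$ meets the graph of $\partial f_j$ for all large $j$. So (6) gives
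$$\langle e,x-x_0\rangle\le\varepsilon^{-1}\,|y-y_0|\,|x-x_0|\qquad\text{on }\operatorname{supp}\rho .$$
By (F3), there is $r>0$ such that $|y-y_0|\le\varepsilon/2$ whenever $|x-x_0|<r$ and $y\in\partial f(x)$. Hence the open truncated cone
$$\{x:\ |x-x_0|<r,\ \ \langle e,x-x_0\rangle>\tfrac12|x-x_0|\}$$
has no mass under the first marginal of $\rho$, and so is disjoint from $S$. This is impossible, because its vertex $x_0$ is a density point of $S$. ∎

**Proof of Theorem 3.** (a) Regular measures are dense in $\mathcal P_2$, by Gaussian convolution, and $G$ maps them into $\mathcal K$ without increasing $F$. So a minimiser $\bar\mu$ of $F$ on the compact set $\mathcal K$ is a regular global minimiser. By (2) and (3),
$$F(\bar\mu)\le\min_\Pi C\le C(\pi_{\bar\mu})=F(\bar\mu)-\|T_{\bar\mu}-\mathrm{id}\|^2_{L^2(\bar\mu)} .$$
Thus $\bar\mu$ is a Karcher mean and $\pi_{\bar\mu}$ minimises $C$.

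Uniqueness follows by the usual convexity argument. Let $\nu$ be any minimiser, and average the optimal couplings of $\mu_i$ with $\bar\mu$ and with $\nu$. The resulting couplings of $\mu_i$ with $(\bar\mu+\nu)/2$ have weighted total cost $\min F$, so all of them are optimal. By (F1), the one with $i=1$ is concentrated on a graph. Hence the optimal maps from $\mu_1$ to $\bar\mu$ and to $\nu$ agree $\mu_1$-a.e., and $\nu=\bar\mu$.

The last assertion of (a) follows from Theorem 1, since a relatively compact sequence with only one limit point converges.

(b) By (5), every limit point of $(\pi_j)$ in the compact set $\Pi$ equals $\pi_\gamma$.

(c) Let $X_j\sim\gamma_j$ and $Y_j=(t^i_{\gamma_j}(X_j))_{i\le N}$. By (3) and (4),
$$\mathbb E|X_j-m(Y_j)|^2=F(\gamma_j)-C(\pi_j)\to0 .$$
Together with (b) and $T_\gamma=\mathrm{id}$, this shows that $(\mathrm{id},t^i_{\gamma_j})\#\gamma_j\to(\mathrm{id},t^i_\gamma)\#\gamma$ weakly. Apply Lemma 4 for each $i$, and let $A$ be the intersection of the $N$ resulting sets. Since $\gamma$ is regular, $\gamma(A)=1$.

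For regular $\mu_i$, apply Lemma 4 to the same couplings with the coordinates exchanged. This gives a set $B_i$ with $\operatorname{vol}(\operatorname{supp}\mu_i\setminus B_i)=0$, so $\mu_i(B_i)=1$. If all the $\mu_i$ are regular with the same support, then $\bigcap_iB_i$ has full measure for each of them. ∎

## Appendix: the Karcher equation implies stationarity

In [ZP], Karcher means are introduced as stationary points of $F$ and then characterised by the equation $T_\gamma=\mathrm{id}$, using the known derivative of $W^2$ [AGS, Corollary 10.2.7]. So that nothing depends on that formula, we check directly that a Karcher mean $\gamma$ in our sense satisfies
$$F(\nu)-F(\gamma)=o\big(W(\nu,\gamma)\big)\qquad\text{as }\nu\to\gamma .$$

Let $\delta_n=W(\nu_n,\gamma)\to0$, and let $(X,Z_n)$ be an optimal coupling of $\gamma$ and $\nu_n$. By (1) and $T_\gamma=\mathrm{id}$,
$$F(\nu_n)\le\sum_iw_i\,\mathbb E|t^i_\gamma(X)-Z_n|^2=F(\gamma)+\delta_n^2 .$$
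For the lower bound, draw $Y_n=(Y_n^1,\dots,Y_n^N)$ conditionally on $Z_n$ so that each $(Z_n,Y^i_n)$ is an optimal coupling of $\nu_n$ and $\mu_i$. Put $a_n=\|X-m(Y_n)\|_{L^2}$ and $b_n=\|Z_n-m(Y_n)\|_{L^2}$. By (1) and $a_n^2-b_n^2\le 2a_n(a_n-b_n)\le2a_n\delta_n$,
$$F(\gamma)\le\sum_iw_i\,\mathbb E|Y^i_n-X|^2=F(\nu_n)+a_n^2-b_n^2\le F(\nu_n)+2a_n\delta_n .$$
The laws of $(X,Y_n)$ have fixed marginals, so they lie in a $W$-compact set as in Step 2. In particular $a_n$ is bounded, and the sum in the last display tends to $F(\gamma)$. Under any limit law, therefore, every pair $(X,Y^i)$ is optimal, and $m(Y)=T_\gamma(X)=X$ by (F1). Hence $a_n\to0$, which proves the claim. ∎
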